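# Nonperturbative equation for the Penrose-Onsager condensate of a degenerate Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical-field simulations indicate that the Penrose-Onsager condensate of a trapped Bose gas solves a generalized Gross-Pitaevskii equation containing anomalous pair and triplet averages. Here we prove this with explicit error bounds and extend it to the quantum field, assuming neither broken symmetry, weak coupling nor small depletion. In any state, stationary or not, the error is controlled by $(n_1/n_0)^{1/2}$, where $n_0$ and $n_1$ are the two largest eigenvalues of the one-body density matrix. In grand-canonical equilibrium the equation is exact for the classical field and accurate to order $1/n_0$ for the quantum field. A stability estimate in terms of the excess grand potential carries the equation over to canonical and microcanonical ensembles. We also prove that, up to explicit finite-size terms, the anomalous averages lower the equilibrium condensate eigenvalue and the quasicondensate density exceeds the condensate density in mean square.

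## I. Introduction

Dilute atomic gases allow finite-temperature theories of Bose-Einstein condensation to be tested quantitatively [1]. Most of these theories rest on an equation for the condensate wave function, in which the Gross-Pitaevskii mean field is supplemented by the thermal density and by anomalous averages of two and three noncondensate fields. If the U(1) symmetry is taken to be broken, this equation is the average of the field equation of motion [2,3], and rigorous versions exist for infinite homogeneous or periodic equilibrium states [4]. In a trapped gas of definite particle number, however, the average field vanishes. The condensate is then the leading eigenfunction of the one-body density matrix [5], and it is not evident that this function obeys the same equation.

Number-conserving theories approach the problem by expansion [6,7]. The self-consistent second-order theory of Gardiner and Morgan [7] requires most atoms to be condensed, and its Gaussian truncation discards the triplet average. Rigorous work at positive temperature identifies the trapped condensate with the Gross-Pitaevskii minimizer at leading order in a dilute limit [8], and determines the Gibbs state of the homogeneous gas in the mean-field limit [9]. A proof of condensation for the homogeneous dilute gas in the thermodynamic limit has also been announced [10]. These results do not address the shape of a trapped condensate when the anomalous corrections are appreciable.

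That regime is accessible to the classical-field method [11]. Wright, Proukakis and Davis [12] computed U(1)-symmetric pair and triplet averages from microcanonical simulations. For a state with condensate fraction one half, they found that the local chemical potential of the Penrose-Onsager orbital becomes nearly uniform when both averages are included. They also found that these averages weaken the interactions, and that the quasicondensate is larger than the condensate. The evidence for these statements is numerical; see also Refs. [13,14].

In this article we derive the condensate equation of Ref. [12] nonperturbatively, for both classical and quantum fields. The table gives our bounds on its relative error. The orders refer to a large-$N$ limit at fixed temperature, condensate fraction and energy scales per particle. The underlying inequalities hold at finite $N$, and their constants do not involve the number of modes.

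| State | Classical field | Quantum field |
|---|---|---|
| Any stationary state | $O(\sqrt{n_1/n_0})$ | $O(\sqrt{n_1/n_0})$ |
| Typical microcanonical shell | $O(\sqrt{n_1/n_0}\,\sqrt{\ln N/N})$ | $O(\sqrt{\ln N/N})$ |
| Grand-canonical state | $0$ | $O(1/n_0)$ |

Section II specifies the model and ensembles, and Sec. III introduces the correlation functions. The condensate equation is established in Sec. IV. Section V treats the signs of the many-body corrections and Sec. VI the suppression of density fluctuations. We conclude in Sec. VII.

## II. Formalism

### A. Classical and quantum fields

We set $\hbar=k_B=1$. Let $h\ge0$ be the single-particle Hamiltonian of a trap in any dimension. Its eigenmodes $Y_j$ below a cutoff span a finite-dimensional space $\mathbf C$, with projector $\mathcal P$ and scalar product $(f,g)=\int f^*g$. The field is $\psi=\sum_j c_jY_j$, and we write $a(f)=(f,\psi)$. The Hamiltonian is

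$$H=\int\psi^\dagger h\psi+\frac{U_0}{2}\int\psi^\dagger\psi^\dagger\psi\psi,\qquad U_0>0.\tag{1}$$

The averages of its two terms are $E_{\rm sp}$ and $E_{\rm int}$. The field evolves according to

$$i\partial_t\psi=J\equiv h\psi+U_0\mathcal P\{\psi^\dagger\psi\psi\}.\tag{2}$$

We treat two cases together. In the *classical* case, labeled $q=0$, the $c_j$ are complex numbers, a state is a probability measure, and Eq. (2) is the projected Gross-Pitaevskii equation (PGPE). In the *quantum* case, $q=1$, the $c_j$ are Bose operators and a state is a density operator.

All moments of $\hat N=\int\psi^\dagger\psi$ are taken to be finite. A state *has at most $N$ particles* if it is supported on $\hat N\le N$. For a state $\varrho$ we write $\|A\|_\varrho=\langle A^\dagger A\rangle^{1/2}$, so that $|\langle A^\dagger B\rangle|\le\|A\|_\varrho\|B\|_\varrho$.

### B. Equilibrium ensembles

Fix $T>0$ and $\mu$, and let $K=H-\mu\hat N$. The grand-canonical state $e^{-K/T}/Z$ exists for every $\mu$, since the interaction energy on a finite set of modes grows as $\hat N^2$. Any state, with differential or von Neumann entropy $S$, has an *excess grand potential*

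$$\Delta=\langle K\rangle-TS+T\ln Z\ \ge0.\tag{3}$$

This is the Gibbs variational principle, and equality holds only in the grand-canonical state.

For the other standard ensembles $\Delta$ is typically only logarithmic in the system size. Divide the values of $(H,\hat N)$ into rectangular cells with sides $w_E$ and $w_N$, where $w_E+|\mu|w_N\le T$. We call the uniform state on a cell a *microcanonical shell*. Since $K$ varies by at most $T$ within a cell, a shell of grand-canonical probability $p$ has $\Delta\le T(1-\ln p)$.

Now choose $0<p_*<1$, and let $\bar E$ and $\bar N$ be the grand-canonical means. By Markov's inequality, all but $2p_*/3$ of the probability lies in at most $m=(1+3\bar E/p_*w_E)(1+3\bar N/p_*w_N)$ cells. Among these, the cells with $p<p_*/3m$ carry at most $p_*/3$. Apart from shells of total probability at most $p_*$, we therefore have

$$\Delta\le T\,[1+\ln(3m/p_*)].\tag{4}$$

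We call such shells *typical*. They have $\Delta=O(T\ln\bar N)$ even if the widths and $p_*$ shrink as powers of $\bar N$. A quantum canonical state has $\Delta=-T\ln p$, where $p$ is the probability of its particle number, and the same counting applies.

## III. Correlation functions

### A. The condensate orbital

We define two matrices on $\mathbf C$ by

$$(f,Gg)=\langle a^\dagger(g)a(f)\rangle,\qquad (f,Fg)=\langle a^\dagger(g)\,(f,J)\rangle.\tag{5}$$

The first is the one-body density matrix. The second is the analog of the generalized Fock matrix of quantum chemistry [15].

Let $n_0\ge n_1\ge\dots$ be the eigenvalues of $G$, and $\chi_0$ its normalized leading eigenvector. The condensate wave function is $\Phi_0=\sqrt{n_0}\chi_0$, and $|\Phi_0|^2$ is bounded by the total density $n(\mathbf x)=\langle\psi^\dagger\psi\rangle$. We write $\psi=a_0\chi_0+\delta\psi$ and $\hat N_0=a_0^\dagger a_0$, and denote by $\Pi$ the projector orthogonal to $\chi_0$. The definition of $\chi_0$ gives

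$$\langle a_0^\dagger a(f)\rangle=0,\qquad\|a(f)\|_\varrho\le\sqrt{n_1}\,\|f\|\qquad(f\perp\chi_0).\tag{6}$$

For a state with at most $N$ particles we set $\nu=N/n_0\ge1$. The peak mean field of the condensate is $V_0=U_0\max|\Phi_0|^2$.

### B. U(1)-symmetric correlation functions

The number-conserving thermal, pair and triplet averages, together with two moments describing fluctuations of the condensate amplitude, are

$$\begin{aligned}
\tilde\rho&=\frac{\langle a_0^\dagger a_0\,\delta\psi^\dagger\delta\psi\rangle}{n_0},&
\tilde\kappa&=\frac{\langle a_0^{\dagger2}\delta\psi^2\rangle}{n_0},&
\tilde\lambda&=\frac{\langle a_0^\dagger\delta\psi^\dagger\delta\psi^2\rangle}{\sqrt{n_0}},\\
C_B&=\frac{\langle a_0^{\dagger2}a_0^2\rangle}{n_0^2},&
\xi&=\frac{\langle a_0^{\dagger2}a_0\,\delta\psi\rangle}{n_0^{3/2}}.
\end{aligned}\tag{7}$$

Expanding $\langle a_0^\dagger\psi^\dagger\psi\psi\rangle$ shows that $\mathcal L\equiv F\chi_0/\sqrt{n_0}$ is exactly

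$$\mathcal L=h\Phi_0+U_0\mathcal P\big\{C_B|\Phi_0|^2\Phi_0+2\tilde\rho\,\Phi_0+\tilde\kappa\,\Phi_0^*+\tilde\lambda+2|\Phi_0|^2\xi+\Phi_0^2\xi^*\big\}.\tag{8}$$

This is the generalized Gross-Pitaevskii expression. The equation to be proved is $i\partial_t\Phi_0\approx\mathcal L$, which in a stationary state says that $\mathcal L$ is proportional to $\Phi_0$. The version of Eq. (8) evaluated in Ref. [12] is treated in Sec. IV D.

The terms in $\xi$ are small whenever $n_1\ll n_0$. For $f\perp\chi_0$, Eq. (6) gives $n_0^{3/2}(f,\xi)=\langle a_0^\dagger(\hat N_0-n_0)a(f)\rangle$. With at most $N$ particles, $\|(\hat N_0-n_0)a_0\|_\varrho\le N\sqrt{n_0}$, and so

$$\|\xi\|\le\nu\sqrt{n_1/n_0}\,\|\Phi_0\|.\tag{9}$$

Writing $J_0=(\chi_0,J)$, we also define

$$\epsilon=\frac{\langle a_0^\dagger J_0\rangle}{n_0},\qquad\gamma=\frac{\|J_0-\epsilon a_0\|_\varrho}{\sqrt{n_0}}.\tag{10}$$

In a stationary state these are the mean and the standard deviation of the frequency spectrum of $a_0(t)$. For any constant $c$ we have $\|J_0-ca_0\|_\varrho^2=n_0(\gamma^2+|\epsilon-c|^2)$.

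### C. Measure of the error

Some bounds are best stated by testing the equation against functions comparable to $\Phi_0$. Choose an energy

$$E_*\ge\max\Big\{\langle H\rangle,\ U_0\!\int n^2,\ |\mu|n_0,\ T\Big\},\tag{11}$$

omitting the last two entries when no $T$ and $\mu$ are involved. We call $u\in\mathbf C$ *admissible* if

$$\|u\|^2\le n_0,\qquad(u,hu)\le E_*,\qquad U_0\!\int|u|^4\le E_*.\tag{12}$$

In particular, $\Phi_0$ is admissible. The relative size of a residual $R$ is $\|R\|_*=\sup|(u,R)|/E_*$, with the supremum over admissible $u$.

For the Hartree-Fock operator $D=h-\mu+2U_0\mathcal Pn\mathcal P$ and admissible $u,u'$, Hölder's inequality gives

$$|(u,Du')|\le4E_*.\tag{13}$$

## IV. Fluctuation correlations and the condensate equation

### A. Arbitrary states

We first show that the Penrose-Onsager criterion $n_1\ll n_0$ by itself enforces the condensate equation.

**Result 1.** *Let any classical or quantum state evolve under $H$, with $n_0>n_1$ during some time interval. For a suitable choice of the phase of $\Phi_0(t)$,*

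$$\|i\partial_t\Phi_0-\mathcal L\|\le\gamma\sqrt{\frac{n_1}{n_0}}\,\|\Phi_0\|+\frac{n_1}{n_0}\|\Pi\,\partial_t\Phi_0\|.\tag{14}$$

*In every stationary state $\epsilon$ is real and*

$$\|\mathcal L-\epsilon\Phi_0\|\le\gamma\sqrt{\frac{n_1}{n_0}}\,\|\Phi_0\|.\tag{15}$$

*Any state with at most $N$ particles satisfies*

$$n_0\gamma\le E_{\rm sp}+\sqrt{2V_0NE_{\rm int}}.\tag{16}$$

To derive these bounds, we note that Eqs. (2) and (5) give $i\partial_tG=F-F^\dagger$. For $f\perp\chi_0$, Eq. (6) implies

$$|(f,F^\dagger\chi_0)|=|\langle a^\dagger(f)(J_0-\epsilon a_0)\rangle|\le\gamma\sqrt{n_0n_1}\,\|f\|.$$

Hence $\|\Pi F^\dagger\chi_0\|\le\gamma\sqrt{n_0n_1}$. In a stationary state $F=F^\dagger$, and Eq. (15) follows because $\mathcal L-\epsilon\Phi_0=\Pi F\chi_0/\sqrt{n_0}$.

Out of equilibrium we differentiate $G\chi_0=n_0\chi_0$, as in the standard equations of motion for natural orbitals [16]. This gives $\partial_tn_0=2n_0\,{\rm Im}\,\epsilon$ and $(n_0-G)\Pi\,i\partial_t\chi_0=\Pi(F-F^\dagger)\chi_0$. We fix the phase by $(\chi_0,i\partial_t\chi_0)={\rm Re}\,\epsilon$. The components of $i\partial_t\Phi_0$ and $\mathcal L$ along $\chi_0$ then agree, and

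$$i\partial_t\Phi_0-\mathcal L=\frac{G}{n_0}\Pi\,i\partial_t\Phi_0-\frac{\Pi F^\dagger\chi_0}{\sqrt{n_0}}.\tag{17}$$

Since $\|G\Pi\|=n_1$, this proves Eq. (14).

For Eq. (16) we use $\sqrt{n_0}\gamma\le\|J_0\|_\varrho$ and bound the two parts of $J_0$ separately. The single-particle part has squared norm

$$(h\chi_0,Gh\chi_0)\le(\chi_0,h\chi_0)\,{\rm tr}(hG)\le E_{\rm sp}^2/n_0.$$

For the interaction part, take vectors $\Xi,\Xi'$ with at most $N$ particles. The Cauchy-Schwarz inequality gives

$$\Big|\int\chi_0^*\,\langle\psi\Xi'|\psi^2\Xi\rangle\Big|\le\max|\chi_0|\,\sqrt N\,\|\Xi'\|\Big(\int\|\psi^2\Xi\|^2\Big)^{1/2}.$$

The squared norm of the interaction part is therefore at most $2V_0NE_{\rm int}/n_0$. The same inequality applies to each configuration of a classical field. Adding the two norms proves Eq. (16).

Equation (15) needs no ergodic hypothesis. It covers the zero-width microcanonical ensemble of Ref. [12], any other invariant measure of the PGPE, and individual quantum eigenstates.

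Its constant cannot be improved. Consider an equal, phase-averaged mixture of two stationary PGPE solutions that have different frequencies and are neither parallel nor orthogonal. All field amplitudes then lie in a two-dimensional space of random variables, spanned by $a_0$ and the amplitude $a_1$ of the second eigenvector of $G$. The variable $J_0-\epsilon a_0$ is nonzero and orthogonal to $a_0$. It is thus a multiple of $a_1$, and Eq. (15) is an equality.

### B. Grand-canonical equilibrium

In the grand-canonical state, which is the equilibrium of the stochastic Gross-Pitaevskii equation [11], no condition on $n_1$ is needed.

**Result 2.** *For every $T$, $\mu$ and $U_0$, the classical grand-canonical state satisfies*

$$\mathcal L=\Big(\mu+\frac{T}{n_0}\Big)\Phi_0.\tag{18}$$

*In the quantum grand-canonical state, the residual $R=\mathcal L-(\mu+T/n_0)\Phi_0$ obeys*

$$|(u,R)|\le\frac{(u,Du)^{1/2}(\Phi_0,D\Phi_0)^{1/2}}{n_0}\quad(u\in\mathbf C),\qquad\|R\|_*\le\frac4{n_0}.\tag{19}$$

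In the classical case, the integral of $\partial(c_k^*e^{-K/T})/\partial c_j^*$ over all amplitudes vanishes. This is the equipartition theorem, $F=\mu G+T$. The matrices $F$ and $G$ therefore have the same eigenvectors, which gives Eq. (18).

In the quantum case, let $B=T+\mu G-F$. This matrix is Hermitian by stationarity, and $R=-B\Phi_0/n_0$. Let $|j\rangle$ be the eigenstates of $K$, with eigenvalues $K_j$ and Gibbs weights $p_j$. For $a=a(f)$, put $W_{jk}=|\langle j|a|k\rangle|^2$ and $x=(K_k-K_j)/T$, so that $p_j=p_ke^x$. Then

$$\begin{aligned}
\|f\|^2&=\langle[a,a^\dagger]\rangle=\sum W_{jk}(p_j-p_k),\\
(f,(F-\mu G)f)&=\langle a^\dagger[a,K]\rangle=T\sum W_{jk}\,x\,p_k,\\
(f,Df)&=\langle[[a,K],a^\dagger]\rangle=T\sum W_{jk}\,x\,(p_j-p_k).
\end{aligned}$$

Combining these sums, we find

$$\begin{aligned}
(f,Bf)&=T\sum W_{jk}\,p_k(e^x-1-x)\ge0,\\
(f,(D-B)f)&=T\sum W_{jk}\,p_j(e^{-x}-1+x)\ge0.
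\end{aligned}\tag{20}$$

Thus $0\le B\le D$. The Cauchy-Schwarz inequality for the form $B$, together with Eq. (13), yields Eq. (19).

The eigenvalue in Eq. (18) had been proposed on equipartition grounds and tested numerically (see Ref. [17] and references therein). Equipartition has also been used recently to relate the occupations of linear modes to their nonlinear frequency shifts [18]. The inequalities (20) are instances of energy-entropy balance [19]. Applied to the Penrose-Onsager orbital, these relations give the full spatial equation as well as its eigenvalue.

### C. Canonical and microcanonical equilibrium

The preceding argument uses the exact grand-canonical weights. We now show that the condensate equation is stable, in the sense that it holds approximately in any state whose grand potential is close to the minimum.

**Result 3.** *Let a classical or quantum state have at most $N$ particles, and suppose that $\eta\equiv\Delta/E_*+13q/n_0\le1$. Then*

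$$\Big\|\mathcal L-\Big(\mu+\frac T{n_0}\Big)\Phi_0\Big\|_*\le7\sqrt{\nu\eta}.\tag{21}$$

Together with Eq. (4), this gives the order $\sqrt{\ln N/N}$ for typical microcanonical shells and typical quantum canonical states.

The idea of the derivation is to displace the field in step with the fluctuating condensate amplitude. If the residual were large, this would push the grand potential below its minimum.

#### 1. Displacement and entropy

Fix an admissible $u$ and $0<t\le1/2$. We shift the field by $v=tsu$, where $s=z/\sqrt{n_0}$. Classically, $z=a_0$. In the quantum case $z$ is the outcome of a coherent-state measurement of the condensate mode, and the new state is

$$\varrho_t=\int\frac{d^2z}{\pi}M_z\varrho M_z^\dagger,\qquad M_z=\mathcal W(v)\,\big(|z\rangle\langle z|\otimes1\big).$$

Here $\mathcal W(v)$ is the unitary that displaces $\psi$ by $v$. The use of coherent states follows the rigorous c-number substitution of Ref. [20].

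Let $w=t(\Phi_0,u)/n_0$, so that $|w|\le t$. We claim that the new entropy satisfies

$$S_t-S\ge\ln|1+w|^2\ge2\,{\rm Re}\,w-2t^2.\tag{22}$$

The second inequality follows from the series for the logarithm. Classically the first is an equality, because the map is linear with Jacobian $|1+w|^2$.

In the quantum case, $\int(d^2z/\pi)M_z^\dagger M_z=1$ and $\int(d^2z/\pi)M_zM_z^\dagger=c$, where $c=|1+w|^{-2}$. The eigenvalues of $\varrho_t$ and $\varrho$ are thus related by $p'_k=\sum_jA_{kj}p_j$, with $A_{kj}\ge0$, $\sum_kA_{kj}=1$ and $\sum_jA_{kj}=c$. Concavity of $-x\ln x$ gives

$$-p'_k\ln(p'_k/c)\ge-\sum_jA_{kj}\,p_j\ln p_j.$$

Summing over $k$ proves Eq. (22). This is a special case of Holevo's bound on entropy gain [21].

#### 2. Energy

Let $\langle\cdots\rangle'$ denote averages after the measurement and before the shift, with $\psi=z\chi_0+\delta\psi$. Because $\int(d^2z/\pi)z^kz^{*l}|z\rangle\langle z|=a_0^ka_0^{\dagger l}$, these averages are obtained by substituting $a_0\to a_0+\zeta$ in normally ordered averages of the original state. Here $\zeta$ is an independent complex Gaussian variable with $\langle|\zeta|^2\rangle=q$. This rule also covers the classical case.

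Expanding in $v$, we have

$$\begin{aligned}
\langle K\rangle_t={}&\langle K\rangle'+2t\,{\rm Re}\langle s^*(u,J-\mu\psi)\rangle'+X,\\
X={}&t^2\langle|s|^2\rangle'(u,(h-\mu)u)\\
&+\frac{U_0}2\int\big\langle4|v|^2\psi^\dagger\psi+(v^{*2}\psi^2+2|v|^2v^*\psi+{\rm H.c.})+|v|^4\big\rangle'.
\end{aligned}\tag{23}$$

When $q=1$, the hypothesis $\eta\le1$ ensures $n_0\ge1$. Averaging over $\zeta$ and using Eq. (13) gives

$$\langle K\rangle'-\langle K\rangle=q\Big[(\chi_0,D\chi_0)+U_0\!\int|\chi_0|^4\Big]\le\frac{5qE_*}{n_0},\tag{24}$$

$$\langle s^*(u,J-\mu\psi)\rangle'-(u,\mathcal L-\mu\Phi_0)=\frac q{n_0}\Big[(u,D\Phi_0)+2\Big(1+\frac1{n_0}\Big)U_0\!\int u^*|\Phi_0|^2\Phi_0\Big].\tag{25}$$

The right-hand side of Eq. (25) has modulus at most $8qE_*/n_0$. In the same way, using $\hat N_0\le N$,

$$\begin{aligned}
\langle|s|^2\rangle'&=1+q/n_0\le2,\\
\langle|s|^4\rangle'&=C_B+q(4n_0+2)/n_0^2\le7\nu,\\
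\langle|s|^2\psi^\dagger\psi\rangle'&=\big[\langle\psi^\dagger\hat N_0\psi\rangle+q(n+3|\Phi_0|^2+2|\chi_0|^2)\big]/n_0\le7\nu n,\\
E'_{\rm int}&=E_{\rm int}+qU_0\!\int(2n|\chi_0|^2+|\chi_0|^4)\le4E_*.
\end{aligned}\tag{26}$$

To estimate $X$ we use two inequalities obtained by completing squares:

$$v^*\psi+{\rm H.c.}\le|v|^2+\psi^\dagger\psi,\qquad v^{*2}\psi^2+{\rm H.c.}\le t^2\big(|su|^4+\psi^{\dagger2}\psi^2\big).$$

With Eqs. (11), (12) and (26), they give

$$X\le t^2E_*\Big[4+21\nu+4+\tfrac72(1+3t^2)\nu\Big]\le36\nu E_*t^2.$$

We now apply Eq. (3) to the displaced state. The term $2\,{\rm Re}\,w$ in Eq. (22) supplies the shift $T/n_0$ of the eigenvalue. With $R$ as in Result 2, and using $t\le1/2$ and $T\le E_*$, we obtain

$$0\le\Delta+\frac{13qE_*}{n_0}+2t\,{\rm Re}(u,R)+40\nu E_*t^2.$$

Choose the phase of $u$ so that $(u,R)=-|(u,R)|$, and set $t=\sqrt{\eta/40\nu}$. Then $|(u,R)|\le\sqrt{40\nu\eta}\,E_*$, which proves Eq. (21).

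#### 3. Condensate linewidth

For the classical field, the small parameters of Results 1 and 3 can be combined.

**Result 4.** *Let a classical state be supported on $H\le E_*$ and $\hat N\le N$. Then*

$$\gamma^2+|\epsilon-\mu|^2\le\frac{12E_*(\sqrt\nu\,\Delta+2T)}{n_0^2}.\tag{27}$$

*If the state is also stationary, as a microcanonical shell is, then*

$$\frac{\|\mathcal L-\epsilon\Phi_0\|}{\|\Phi_0\|}\le\frac{E_*}{n_0}\left[12\,\frac{n_1}{n_0}\,\frac{\sqrt\nu\,\Delta+2T}{E_*}\right]^{1/2}.\tag{28}$$

Here we move the condensate amplitude a short way down the gradient of $K$. Define $y(\psi)=(\Phi_0,J-\mu\psi)/E_*$ and consider the map $\psi\to\psi-\tau y\Phi_0$, with $\tau=1/(18\sqrt\nu)$.

Let $b=(E_*/U_0)^{1/4}$, so that $\|\Phi_0\|_4\le b$. On the convex set $\{H\le E_*,\hat N\le N\}$ we have $\|\psi\|_4\le2^{1/4}b$, and Hölder's inequality gives $|y|\le1+\sqrt\nu+2^{3/4}\le4\sqrt\nu$. Hence $\|\psi\|_4\le3b/2$ along the segment joining any point of this set to its image. There, a change $d\psi=\Phi_0\,ds$ produces

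$$|dy|\le\big(2+3\|\psi\|_4^2/b^2\big)|ds|\le9|ds|.$$

The map leaves $\delta\psi$ fixed, and $9\tau\le1/2$. It is therefore injective on the convex set, with Jacobian at least $(1-9\tau)^2$, so the entropy decreases by at most $36\tau$. Integrating the gradient along the segment shows that $K$ decreases by at least $(2\tau-9\tau^2)E_*|y|^2\ge\frac32\tau E_*|y|^2$. Equation (3) then requires

$$0\le\Delta-\tfrac32\tau E_*\langle|y|^2\rangle+36\tau T.$$

Since $E_*^2\langle|y|^2\rangle=n_0^2(\gamma^2+|\epsilon-\mu|^2)$, this is Eq. (27). Inserting it in Eq. (15) gives Eq. (28). The bound on $\gamma$ also establishes, for large systems, the narrow condensate line observed in Ref. [17].

### D. Local chemical potential

The local chemical potential is $\mathcal L(\mathbf x)/\Phi_0(\mathbf x)$. Equations (15) and (28) bound its root-mean-square deviation from $\epsilon$ over the condensate density, and Eq. (18) makes it exactly uniform.

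Reference [12] evaluates this quantity with the classical variable $\Lambda=(a_0^*/|a_0|)\delta\psi$, where we take the phase factor to be $1$ if $a_0=0$. The corresponding expression is

$$\mathcal L_\Lambda=h\Phi_0+U_0\mathcal P\big\{|\Phi_0|^2\Phi_0+2\langle|\Lambda|^2\rangle\Phi_0+\langle\Lambda^2\rangle\Phi_0^*+\langle|\Lambda|^2\Lambda\rangle\big\}.\tag{29}$$

The projector is omitted in Ref. [12], which makes no difference when testing against $u\in\mathbf C$. We now show that every stationary classical state supported on $H\le E_*$ and $\hat N\le N$ satisfies

$$\|\mathcal L_\Lambda-\epsilon\Phi_0\|_*\le3\sqrt{n_1/n_0}+33\,\nu^{3/2}\sqrt{C_B-1}.\tag{30}$$

For the ensemble of Ref. [12] at energy $E$ one may take $E_*=2E$, since $U_0\int n^2\le2E_{\rm int}$ for a classical field.

The first term comes from Eq. (15), because $n_0\gamma\le\|(\Phi_0,J)\|_\varrho\le(1+2^{3/4})E_*$. For the second, let $r=|a_0|/\sqrt{n_0}\le\sqrt\nu$. Then $\langle r^2\rangle=1$, $\langle r^4\rangle=C_B$ and $\langle r\Lambda\rangle=0$. The difference between the braces in Eqs. (8) and (29) is therefore the average of

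$$(r^2-1)\big[r^2|\Phi_0|^2\Phi_0+2|\Lambda|^2\Phi_0+\Lambda^2\Phi_0^*+2r|\Phi_0|^2\Lambda+r\Phi_0^2\Lambda^*\big]+(r-1)|\Lambda|^2\Lambda.$$

The modulus of this expression is at most $|r^2-1|(\sqrt\nu|\Phi_0|+|\Lambda|)^3$. Equation (30) follows from Hölder's inequality, using $\|\Lambda\|_4\le(2^{1/4}+\sqrt\nu)b$, $(2+2^{1/4})^3<33$ and $\langle|r^2-1|\rangle\le\sqrt{C_B-1}$.

Similarly, $\langle\Lambda\rangle=\langle(1-r)\Lambda\rangle$ and Eq. (6) give $\|\langle\Lambda\rangle\|^2\le n_1(C_B-1)$. This bounds the first moment of $\Lambda$, whose smallness was checked numerically in Ref. [12].

The dependence on $C_B$ can be removed altogether. Weight each configuration by $r/\langle r\rangle$. The field $r\Phi_0+\Lambda$ then has mean $\bar\Phi=\Phi_0/\langle r\rangle$, because $\langle r\Lambda\rangle=0$. Let $\bar\rho$, $\bar\kappa$ and $\bar\lambda$ be its normal, pair and triplet moments about this mean. Expanding the cubic term gives the identity

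$$\frac{\mathcal L}{\langle r\rangle}=h\bar\Phi+U_0\mathcal P\big\{|\bar\Phi|^2\bar\Phi+2\bar\rho\,\bar\Phi+\bar\kappa\,\bar\Phi^*+\bar\lambda\big\}.\tag{31}$$

With these moments, the four-term equation of Ref. [12] is exact in classical grand-canonical equilibrium at every temperature, including the critical region.

## V. Many-body corrections to the interaction energy

In the simulations of Ref. [12] the anomalous averages weaken the mean field acting on the condensate. We quantify their effect by

$$E_\kappa=U_0\,{\rm Re}\!\int\Phi_0^{*2}\tilde\kappa,\qquad E_\xi=U_0\,{\rm Re}\!\int|\Phi_0|^2\Phi_0^*\xi,\qquad E_\lambda=U_0\,{\rm Re}\!\int\Phi_0^*\tilde\lambda+E_\xi.\tag{32}$$

**Result 5.** *Every classical or quantum state satisfies*

$$E_\lambda\le\Delta/4,\qquad E_\kappa+E_\lambda\le\Delta/2.\tag{33}$$

*In canonical and grand-canonical equilibrium, $E_\lambda\le0$ and $2E_\kappa+E_\lambda\le0$.*

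The argument is an application of passivity [22]. Rotate the phase of the condensate alone, $a_0\to e^{i\theta}a_0$. This preserves $\hat N$ and the entropy. It affects only the terms of $H$ that change $\hat N_0$ by one or by two. Their averages are $2E_\lambda$ and $E_\kappa$, since the single-particle cross term vanishes by Eq. (6). Applying Eq. (3) to the states rotated by $\pm\theta$ and averaging, we find

$$2(1-\cos\theta)E_\lambda+(1-\cos2\theta)E_\kappa\le\Delta.$$

The choices $\theta=\pi$ and $\theta=\pi/2$ give Eq. (33). In the grand-canonical state $\Delta=0$. In a canonical state the right-hand side may also be replaced by zero, using the variational principle at fixed $N$. The choices $\theta=\pi$ and $\theta\to0$ then give the remaining inequalities.

The Gibbs state is the unique minimizer in both ensembles. Hence $E_\lambda$ is strictly negative unless $H$ is invariant under $a_0\to-a_0$ on the support of the ensemble.

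We can now compare $\epsilon$ with the Popov and Hartree-Fock-Bogoliubov (HFB) expressions. As in Ref. [12], these are evaluated with the moments of the exact state, and we average them over the condensate:

$$n_0\epsilon_{\rm Pop}=(\Phi_0,h\Phi_0)+U_0\!\int\big(C_B|\Phi_0|^4+2\tilde\rho|\Phi_0|^2\big),\qquad n_0\epsilon_{\rm HFB}=n_0\epsilon_{\rm Pop}+E_\kappa.$$

Equation (8) gives $n_0\,{\rm Re}\,\epsilon=n_0\epsilon_{\rm HFB}+E_\lambda+2E_\xi$. For a state with at most $N$ particles, Eqs. (9) and (33) therefore imply

$${\rm Re}\,\epsilon\le\min\{\epsilon_{\rm Pop},\epsilon_{\rm HFB}\}+\frac{\Delta}{2n_0}+2\nu V_0\sqrt{\frac{n_1}{n_0}}.\tag{34}$$

Up to finite-size terms, both truncations bound the equilibrium eigenvalue from above, at any interaction strength.

## VI. Suppression of density fluctuations

Density fluctuations are commonly characterized by $Q=2n^2-\langle\psi^{\dagger2}\psi^2\rangle$, whose square root defines the quasicondensate density [23]. Reference [12] found $Q$ to exceed the contribution $(2-C_B)|\Phi_0|^4$ of the condensate. The spatially integrated form of this observation is a general property of equilibrium.

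**Result 6.** *Every classical or quantum state satisfies*

$$\int Q\ge(2-C_B)\int|\Phi_0|^4-\frac{2\Delta}{U_0},\tag{35}$$

$$\int Q\ge\int|\Phi_0|^4-\frac{2(\Delta+TL)}{U_0},\tag{36}$$

*where $L=1+\ln(1+n_0)$ in the quantum case and $L=2+\frac12\ln(E_*/T)$ in the classical case.*

We compare the state with an uncorrelated one having the same $G$, a device familiar from finite-temperature density-matrix functional theory [24]. Here the condensate mode must be kept separate.

Let $\omega$ be any state of that mode with mean occupation $n_0$, and let $C_\omega$ be its value of $C_B$. Take the product of $\omega$ with the phase-invariant Gaussian state of $\delta\psi$ whose one-body density matrix is $\Pi G\Pi$. By Eq. (6) the product has the same $G$ as the original state. By Wick's theorem its value of $Q$ is $(2-C_\omega)|\Phi_0|^4$.

Entropy is subadditive, and the Gaussian state maximizes it at fixed one-body density matrix. The entropy of the product is therefore at least $S+S(\omega)-S(\varrho_0)$, where $\varrho_0$ is the actual state of the condensate mode. Applying Eq. (3) to the product gives

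$$0\le\Delta+\frac{U_0}2\int\big[Q-(2-C_\omega)|\Phi_0|^4\big]+T\,[S(\varrho_0)-S(\omega)].\tag{37}$$

The choice $\omega=\varrho_0$ proves Eq. (35).

For Eq. (36) in the quantum case, take $\omega$ to be a coherent state. Then $C_\omega=1$ and $S(\omega)=0$, while $S(\varrho_0)\le1+\ln(1+n_0)$.

In the classical case, take $\omega$ to be uniform on the annulus $|r^2-1|\le\ell/2$, with $\ell^2=T/E_*$. Then $C_\omega=1+\ell^2/12$ and $S(\omega)=\ln(\pi\ell n_0)$, while $S(\varrho_0)\le\ln(\pi en_0)$. The excess of $C_\omega$ over unity contributes at most $T/24$ to Eq. (37), and Eq. (36) follows.

In grand-canonical equilibrium Eq. (35) has no error term. For typical shells the error in Eq. (36) is logarithmic in $N$, whereas $\int|\Phi_0|^4$ is extensive in a condensed gas. In the large-system limit, identifying $\sqrt Q$ with the condensate density therefore cannot underestimate $\int|\Phi_0|^4$.

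## VII. Conclusions

We have shown that the Penrose-Onsager condensate obeys the generalized Gross-Pitaevskii equation with pair and triplet averages, for both classical and quantum Bose fields. A single dominant eigenvalue of the one-body density matrix is sufficient, in or out of equilibrium. Thermal equilibrium gives stronger bounds, and the equation is exact for the classical grand-canonical field. This turns the numerical consistency check of Ref. [12] into a theorem and removes the restriction to a majority condensate in the expansion of Ref. [7]. The Gibbs variational principle also fixes the signs of the integrated triplet and total anomalous corrections, and bounds the quasicondensate from below.

These results have definite limits. They concern the cutoff Hamiltonian (1), and they do not prove that condensation occurs. Like the equation of Ref. [12], ours contains the exact anomalous averages and does not provide a closure for them. The constants in Eqs. (21), (27) and (30) have not been optimized, so these bounds are chiefly informative for large systems. Finally, the inequalities of Secs. V and VI involve spatial integrals. The pointwise signs seen in simulations, and the sign of $E_\kappa$ on its own, are not established here.
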